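\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Sharp fronts of the fractional Fisher-KPP equation]
{Sharp position and profile of the fronts in the fractional
Fisher-KPP equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t+d(-\Delta)^su=f(u)$, with $f$ of Fisher-KPP type, on an
interval $(g(t),h(t))$ whose ends advance in proportion to the outward flux. Chen, Du
and Ni recently found the leading term of $g$ and $h$ when spreading happens. We prove
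that, for every $s\in(0,1)$, both fronts follow a single curve $H$ independent of the
initial datum, up to a translation in space and a convergent shift in time, and that
\[
H(t)=\begin{cases}
(Kt)^{\frac1{2s}}\Big[1-\frac{1+o(1)}{4s^2}
\Big(\frac{(1-2s)\ln t}{4sf'(0)\,t}\Big)^{1-2s}\Big]&\text{if } s<1/2,\\[2mm]
\mu t\,\big[\ln t-\ln\ln\ln t+\ln(2f'(0))-1+o(1)\big]&\text{if } s=1/2,\\[2mm]
c_0t-(A+o(1))\,t^{2-2s}&\text{if } s>1/2,
\end{cases}
\]
with identified constants $K,A>0$. For $s>1/2$ a scalar ODE gives the fronts up to an
additive constant and $o(1)$, and $u$ converges uniformly to the semi-wave. For
$s\le1/2$, $u$ converges uniformly to a stretched solution of $\Theta'=f(\Theta)$, which
trails the free boundary at a distance that we compute.

\medskip\noindent
\textbf{Keywords}: Fractional Laplacian, free boundary, sharp asymptotics, semi-wave.

\noindent
\textbf{AMS Subject Classification}: 35B40, 35R11, 35R35
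\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the position and the shape of the spreading fronts of
\begin{equation}\label{P}
\begin{cases}
u_t+d(-\Delta)^su=f(u),&t>0,\ x\in(g(t),h(t)),\\
u(t,x)=0,&t>0,\ x\notin(g(t),h(t)),\\
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\!\int_{h(t)}^{\infty}
\frac{u(t,x)}{|x-y|^{1+2s}}\dd y\dd x,&t>0,\\[3mm]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\!\int_{-\infty}^{g(t)}
\frac{u(t,x)}{|x-y|^{1+2s}}\dd y\dd x,&t>0,\\[2mm]
u(0,\cdot)=u_0,\quad h(0)=-g(0)=h_0.
\end{cases}
\end{equation}
Here $s\in(0,1)$, $d,\mu,h_0>0$, and $(-\Delta)^s$ has the kernel $c_s|x|^{-1-2s}$. The
function $u_0\ge0$ is continuous, is not identically zero, and vanishes outside
$(-h_0,h_0)$. Our standing assumption is
\begin{description}
\item[(f1)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, and $f(u)/u$ is
non-increasing for $u>0$.
\end{description}

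Chen, Du and Ni \cite{CDN1} proved that \eqref{P} is well posed. A solution is called
\emph{spreading} if $h(t),-g(t)\to\infty$ and $u(t,\cdot)\to1$ locally uniformly. For such
solutions the same authors showed in \cite[Theorem 1.1]{CDN2} that $h(t)$ and $-g(t)$ are
asymptotically equivalent to
\begin{equation}\label{lead}
(Kt)^{1/(2s)}\ \ (s<\tfrac12),\qquad \mu t\ln t\ \ (s=\tfrac12),\qquad
c_0t\ \ (s>\tfrac12),
\end{equation}
where $K=2^{1-2s}\mu/(1-2s)$. The speed $c_0$ comes from the semi-waves $w_c$, which solve
\begin{equation}\label{SW}
\begin{cases}
d(-\Delta)^sw-cw'=f(w),\quad 0\le w\le1&\text{in }(-\infty,0),\\
w(-\infty)=1,\qquad w=0&\text{in }[0,\infty).
\end{cases}
\end{equation}
It is the unique fixed point of the decreasing function
\[
F(c):=\frac\mu{2s}\int_{-\infty}^0w_c(z)|z|^{-2s}\dd z .
\]

Much more is known for local diffusion with a Stefan condition. There Du, Matsuzawa and
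Zhou \cite{DMZ} proved that $h(t)-c_0t$ has a finite limit and that $u$ converges to the
semi-wave. For the model of \cite{CDLL}, whose dispersal kernel is continuous and
integrable, the spreading speed was found in \cite{DLZ} and the leading constants of
accelerated spreading in \cite{DN24}. The closest result beyond leading order is that of
Du and Ni \cite{DN25}: if such a kernel is comparable to $|x|^{-\gamma}$ at infinity, with
$2<\gamma<3$, then $c_0t-h(t)$ lies between two positive multiples of $t^{3-\gamma}$. For
\eqref{P} we know of no result beyond \eqref{lead}.

We prove a counterpart of the theorem of \cite{DMZ} for every $s\in(0,1)$, and compute the
corrections to \eqref{lead}.

\begin{theorem}\label{T1}
Let $s\in(0,1)$ and assume {\bf(f1)}. There is an increasing function $H$, depending only
on $s,d,\mu,f$, such that every spreading solution of \eqref{P} satisfies, for some
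constants $\tau_*$ and $x_*$,
\begin{equation}\label{phase}
h(t)=x_*+H\big(t+\tau_*+o(1)\big),\qquad g(t)=x_*-H\big(t+\tau_*+o(1)\big)
\end{equation}
as $t\to\infty$. The following expansions hold for $H$, and hence for $h$ and $-g$.
\begin{itemize}
\item[(i)] If $s\in(0,\frac12)$, then
\[
H(t)=(Kt)^{\frac1{2s}}\bigg[1-\frac{1+o(1)}{4s^2}
\Big(\frac{(1-2s)\ln t}{4sf'(0)\,t}\Big)^{1-2s}\bigg].
\]
\item[(ii)] If $s=\frac12$, then
\[
H(t)=\mu t\,\big[\ln t-\ln\ln\ln t+\ln(2f'(0))-1+o(1)\big].
\]
\item[(iii)] If $s\in(\frac12,1)$, then $F$ is $C^1$ near $c_0$ and
\[
H(t)=c_0t-(A+o(1))\,t^{2-2s},\qquad
A=\frac{\mu\,(2c_0)^{1-2s}}{4s(1-s)(2s-1)\,(1-F'(c_0))}>0 .
\]
\end{itemize}
\end{theorem}

Thus $h(t)-c_0t\to-\infty$ when $s>1/2$, so the conclusion of \cite{DMZ} fails if it is read
literally. The next theorem gives its correct form. We write
\[
\ell(t)=h(t)-g(t),\qquad \rho(t,x)=\min\{h(t)-x,\ x-g(t)\},
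\]
and for large $y$ we let $\cC(y)$ be the unique root $c$ of
\begin{equation}\label{Cdef}
c=F(c)-\frac{\mu}{2s(2s-1)}\,y^{1-2s}.
\end{equation}

\begin{theorem}\label{T2}
Let $s\in(\frac12,1)$ and assume {\bf(f1)}. Then $H$ can be taken to be any solution of
$H'=\cC(2H)$ with $H(0)$ large, and the following conclusions hold.
\begin{itemize}
\item[(a)] For every spreading solution, $h(t)-H(t)$ and $g(t)+H(t)$ have finite limits, and
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\big|u(t,x)-w_{c_0}(-\rho(t,x))\big|=0 .
\]
\item[(b)] If $f\in C^m$ with $m(2s-1)>1$, there are constants $A_j$ and $B$ such that
\[
H(t)=c_0t-At^{2-2s}+\sum_{2\le j<\frac1{2s-1}}A_j\,t^{1-j(2s-1)}+B\ln t+A_0+o(1),
\]
and $B=0$ unless $1/(2s-1)$ is an integer.
\end{itemize}
\end{theorem}

For example, if $s>3/4$ and $f\in C^2$, then $h(t)-c_0t+At^{2-2s}$ converges.

For $s\le1/2$ the limiting profile is different. From now on we put
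\[
\alpha=2s,\qquad \nu=\mu/\alpha,\qquad \kappa=dc_s,\qquad a=f'(0),\qquad b=-f'(1).
\]
Let $\Theta:\R\to(0,1)$ be the solution of $\Theta'=f(\Theta)$ normalized by
$\int_{-\infty}^0\Theta=\int_0^\infty(1-\Theta)$. For large $t$ define
\begin{equation}\label{VT}
\begin{gathered}
V(t)=\frac{(Kt)^{1/\alpha}}{\alpha t}\ \text{ if }\alpha<1,\qquad
V(t)=\mu\ln t\ \text{ if }\alpha=1,\\
\lambda(t)=\frac{\kappa}{\alpha a}\Big(\frac\alpha a\,V\ln V\Big)^{-\alpha},\qquad
T(t)=-\Theta^{-1}(\lambda(t)).
\end{gathered}
\end{equation}
Since $f(u)\sim au$ near $0$, we have $T\sim\frac\alpha a\ln V$. If $f(u)=u(1-u)$, then
$\Theta(\sigma)=(1+e^{-\sigma})^{-1}$ and $T=\ln(1/\lambda)+o(1)$.

\begin{theorem}\label{T3}
Let $s\in(0,\frac12]$ and assume {\bf(f1)}. Then one can take $x_*=0$ in \eqref{phase}, and
the following conclusions hold.
\begin{itemize}
\item[(a)] For every spreading solution,
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|u(t,x)-\Theta\Big(\frac{\rho(t,x)}{V(t)}-T(t)\Big)\Big|=0 .
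\]
\item[(b)] Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{T1} can be sharpened to
\begin{align*}
H(t)&=(Kt)^{\frac1\alpha}\bigg[1-\frac1{\alpha^2}
\bigg(\frac{T(t)-\frac{1-\alpha}{\alpha a}+o(1)}{2\alpha t}\bigg)^{1-\alpha}\bigg]
&&\text{if }\alpha<1,\\
H(t)&=\mu t\,\ln\frac{2t}{e\,(T(t)+o(1))}&&\text{if }\alpha=1 .
\end{align*}
\end{itemize}
\end{theorem}

By (a), for $0<\theta<1$ the level set $\{u=\theta\}$ lies at distance
$V\,[T+\Theta^{-1}(\theta)+o(1)]$ from the free boundary. The almost empty zone in between
contributes little to the flux, and this causes the corrections in Theorem \ref{T1}(i),(ii).
For $s>1/2$ the correction comes from the finite length of the population range.

The constants $\tau_*$ and $x_*$ cannot be removed from \eqref{phase} in general, as the
equations are invariant under translations. For $s\le1/2$ our $H$ is the front of one fixed
even solution. We have no closed formula for it, and the remainders in Theorem \ref{T3}(b)
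are larger than the effect of $\tau_*$.

The proofs use the semi-waves and the boundary estimate of \cite{CDN2}, but not
\eqref{lead}. For $s>1/2$ we use barriers of Fife--McLeod type \cite{FM} and the scheme of
\cite{DMZ}: bound the shift, prove convergence along a sequence of times, and restart the
barriers. Here the speed of the semi-wave has to vary with $\ell(t)$. For $s\le1/2$ we
compare $u(\cdot,x)$ with a forced ODE. The fact that the reaction ODE governs a fractional
KPP front is known for the Cauchy problem, from Roquejoffre and Tarfulea \cite{RT}; see also
\cite{CR}.

Section 2 contains estimates valid for all $s$. Section 3 studies how the semi-wave depends
on its speed. The case $s\in(\frac12,1)$ is completed in Section 4, and the case
$s\in(0,\frac12]$ is treated in Section 5.

\section{Local comparison and an interior estimate}

\subsection{Notation and known results}
Let $(u,g,h)$ be a spreading solution. Constants denoted by $C$ may depend on it, but not on
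$(t,x)$. Put $\cL=d(-\Delta)^s$ and $J(z)=\kappa|z|^{-1-\alpha}$. The free boundary condition
reads
\begin{equation}\label{flux}
h'(t)=\nu\int_0^{\ell(t)}u(t,h(t)-z)\,z^{-\alpha}\dd z .
\end{equation}
Each statement about $h$ has a counterpart for $-g$, obtained by reflection. By {\bf(f1)},
$f(u)\ge uf'(u)$, and for some $\gamma_0>0$,
\begin{equation}\label{kpp}
f(\theta u)\ge\theta f(u)\quad(u\ge0,\ 0\le\theta\le1),\qquad
\gamma_0u(1-u)\le f(u)\le au\quad(0\le u\le1).
\end{equation}
Fix $\delta_0\in(0,\frac12)$ such that $f'\le-b/2$ on $[1-\delta_0,1+\delta_0]$. We use the
following facts.

\begin{itemize}
\item[(A)] (\cite[Theorem 1.1 and Section 4]{CDN1}) Problem \eqref{P} has a unique global
solution. The function $u$ is continuous, and it is a positive classical solution in
$\{\rho>0\}$; also $g,h\in C^1(0,\infty)$. If the densities of two solutions are ordered and
their ranges strictly nested at some instants, then the densities and the ranges stay
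ordered afterwards.
\item[(B)] (\cite[Lemma 4.7]{CDN2}, and comparison with $p'=f(p)$) For $t>1$,
\begin{equation}\label{upper}
u\le C\rho^s\ \text{ in }\{\rho>0\},\qquad u\le1+Ce^{-bt/2}.
\end{equation}
\item[(C)] (\cite[Theorem 1.3]{FR}) If $\zeta$ is bounded and $\zeta_t+\cL\zeta$ is bounded in
a cylinder, then $\zeta$ is H\"older continuous in $x$ in interior subcylinders, with a norm
controlled by these two bounds and the cylinders.
\item[(D)] (\cite[Theorem 1.2 and its proof]{CDN2}) Let $s>1/2$. For every $c\ge0$,
\eqref{SW} has a unique solution $w_c\in C(\R)$, which is locally $C^{2s+\eps}$ in
$(-\infty,0)$ for some $\eps>0$. For $z<0$, $w_c(z)$ is strictly decreasing in $z$ and in
$c$, and $w_c(z)\le C|z|^s$. The map $c\mapsto w_c\in L^\infty(\R)$ is continuous.
\end{itemize}

By \emph{the maximum principle} we mean the following argument. Let $D$ be an upper solution
minus a lower solution, and let $M-1$ be a Lipschitz constant of $f$ on the relevant bounded
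set. At a negative minimum of $e^{-Mt}D$ after the initial time, $\cL D\le0$ and $D_t\le MD$.
This contradicts $D_t+\cL D\ge(M-1)D$. Only left Dini derivatives in $t$ are needed.

\subsection{Comparison with ordinary differential equations}
For $r>0$ put
\[
S_r(t,x)=\int_{|y-x|>r}u(t,y)J(x-y)\dd y .
\]
In the next two lemmas $p$ is continuous and piecewise $C^1$ on $[t_1,t_2]$, and $\Lambda$ is
a large constant depending only on $s$ and $d$.

\begin{lemma}\label{Llow}
Let $I=(x_0-R,x_0+R)$, and let $u\ge0$ be any bounded continuous function with
$u_t+\cL u=f(u)$ in $(t_1,t_2]\times I$. If $p\ge0$, $p(t_1)\le\inf_Iu(t_1,\cdot)$ and
\[
p'\le f(p)-\Lambda R^{-\alpha}p+\inf_{x\in I}S_{2R}(t,x),
\]
then $u(t,x_0)\ge p(t)$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
As in \cite[Section 4]{CDN2}, we use a smooth bump. Let $\chi(y)=(1-y^2)_+^3$. Then $\cL\chi$
is continuous and $\cL\chi(\pm1)<0$, so $\cL\chi\le\Lambda\chi$ on $[-1,1]$. Write
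$\chi_R(x)=\chi((x-x_0)/R)$ and $D=u-p\chi_R$. By \eqref{kpp},
\[
D_t+\cL D\ge f(u)-f(p\chi_R)-S_{2R}\quad\text{in }I .
\]
Outside $I$ we have $D=u\ge0$. So a negative minimum of $e^{-Mt}D$ is attained in $I$, and
there $\cL D\le-S_{2R}$. The maximum principle argument now applies.
\end{proof}

\begin{lemma}\label{Lup}
Let $\psi(x)=\cosh((x-x_0)/r)$. If $p>0$, $u(t_1,\cdot)\le p(t_1)\psi$ and
\[
p'\ge f(p)+\Lambda r^{-\alpha}p+\sup_{x\in\R}\frac{S_r(t,x)}{\psi(x)},
\]
then $u(t,x_0)\le p(t)$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $\cL_r$ be the operator $\cL$ with its kernel restricted to $|z|<r$. Wherever $u>0$ we
have $u_t+\cL_ru\le f(u)+S_r$. On the other hand,
\[
\cL_r\psi=-\kappa r^{-\alpha}\psi\int_{-1}^1\frac{\cosh y-1}{|y|^{1+\alpha}}\dd y
\ge-\Lambda r^{-\alpha}\psi ,
\]
and $f(p\psi)\le f(p)\psi$ by \eqref{kpp}. Hence $p\psi$ satisfies the reverse inequality.
The maximum principle for $\cL_r$ gives $u\le p\psi$.
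\end{proof}

\subsection{The solution away from the fronts}
Fix $t_*>1$ such that $u\ge1/2$ on $[t_*,\infty)\times[-3,3]$, and put
\[
v(t)=2+\nu\int_1^{\ell(t)}z^{-\alpha}\dd z .
\]
By \eqref{flux} and \eqref{upper}, $h',-g'\le C_0v$ for $t\ge t_*$. In particular $\ell$ grows
at most polynomially.

\begin{lemma}\label{Lbulk}
There is $C>0$ such that
\[
|u(t,x)-1|\le C\rho(t,x)^{-\alpha}\quad\text{whenever }t\ge t_*\text{ and }
\rho(t,x)\ge Cv(t)\ln v(t).
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{upper} and the polynomial growth of $\ell$.

For the lower bound, note that there are $C_2,C_3$ such that, for large $R$, the solution of
\begin{equation}\label{logi}
p'=\gamma_0p(1-p)-\Lambda(R/4)^{-\alpha}p,\qquad p(0)=R^{-4},
\end{equation}
satisfies $p(C_2\ln R-1)\ge1-C_3R^{-\alpha}$. Fix $t_1\ge t_*$, and put $v=v(t_1)$ and
$R_*=C_1v\ln v$. If $C_1$ is large, independently of $t_1$, every $R\ge R_*$ is large and
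satisfies
\[
R>2\ell(t_*),\qquad C_0C_2v\ln R\le R/2,\qquad C_3R^{-\alpha}\le1/2 .
\]
We claim that $u\ge1-C_3\rho^{-\alpha}$ if $t\in[t_*,t_1]$ and $\rho\ge R_*$. We argue by
induction over time intervals of unit length, and so assume the claim up to time $t-1$.

Let $R=\rho(t,x)\ge R_*$ and $t_0=t-C_2\ln R$. The speed bound and $R>2\ell(t_*)$ give
$t_0>t_*$ and $\rho(t_0,x)\ge R/2$. There is an interval $E\subset[x-8R,x+8R]$ of length $6$
such that $u\ge1/2$ on $[t_0,t_0+1]\times E$. Indeed, if $\ell(t_0)\le8R$, take $E=[-3,3]$.
Otherwise take $E$ in $\{\rho(t_0,\cdot)\ge R\}$, an interval of length at least $6R$ within
distance $R/2$ of $x$, and use the induction hypothesis.

Let $|y-x|\le R/4$. Then $S_2\ge\kappa(9R)^{-1-\alpha}$ on $[t_0,t_0+1]\times(y-1,y+1)$.
Lemma \ref{Llow}, with $p'=-\Lambda p+\kappa(9R)^{-1-\alpha}$ and $p(t_0)=0$, gives
$u(t_0+1,y)\ge R^{-4}$. We apply Lemma \ref{Llow} once more, on $(x-R/4,x+R/4)$, with the
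solution of \eqref{logi} started at time $t_0+1$. This gives $u(t,x)\ge1-C_3R^{-\alpha}$. The
claim at $t=t_1$ is the desired bound.
\end{proof}

\section{Dependence of the semi-wave on its speed}

In this section and the next, $\alpha\in(1,2)$. All speeds $c$ lie in $[c_0/2,2c_0]$, and all
constants are uniform in $c$. We first note that
\begin{equation}\label{tail}
1-w_c(-z)\le Cz^{-\alpha}\quad\text{for }z>0 .
\end{equation}
To see this for large $z$, apply Lemma \ref{Llow} to $w_c(x-ct)$ on $I=(-3z/4,-z/4)$. Take for
$p$ the solution of $p'=\gamma_0p(1-p)-\Lambda(z/4)^{-\alpha}p$ with $p(0)=1/2$, and evaluate
at $t=z/(2c)$.

\subsection{The linearized operator}
Put $\cA_c=\cL-c\,\partial_z-f'(w_c)$. Fix a smooth, concave, non-decreasing function
$\varphi$ on $[0,1]$ with $\varphi(w)=w$ for $w\le1-\delta_0$ and $\varphi(1)<1$. Then
$w/2\le\varphi(w)\le w$ and $0\le\varphi'\le1$.

\begin{lemma}\label{Lstrict}
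There is $\gamma>0$ such that $\cA_c\varphi(w_c)\ge2\gamma$ in $(-\infty,0)$.
\end{lemma}

\begin{proof}
Write $w=w_c$. By concavity, $\cL\varphi(w)\ge\varphi'(w)\cL w$; this is the pointwise
inequality of \cite{CC}. Hence at points where $w\ge1-\delta_0$,
\[
\cA_c\varphi(w)\ge\varphi'(w)f(w)-f'(w)\varphi(w)\ge b/4 .
\]
Near a point $z<0$ with $w(z)<1-\delta_0$ we have $\varphi(w)=w$, and so
\[
\cA_c\varphi(w)(z)=f(w)-wf'(w)+\int_\R\big[w-\varphi(w)\big](y)\,J(z-y)\dd y .
\]
Here $f(w)-wf'(w)\ge0$ and the integrand is nonnegative. As $w\ge w_{2c_0}$, these points $z$
lie in a fixed bounded set, and $w-\varphi(w)\ge(1-\varphi(1))/2$ on a fixed half-line. So the
integral has a uniform positive lower bound.
\end{proof}

Let $X_c$ be the space of $\zeta\in C(\R)$ such that $\zeta=0$ on $[0,\infty)$,
$\zeta(-\infty)=0$, and $\cL\zeta-c\zeta'\in L^\infty(-\infty,0)$ in the sense of
distributions. It is a Banach space under the norm
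$\|\zeta\|_\infty+\|\cL\zeta-c\zeta'\|_{L^\infty(-\infty,0)}$.

\begin{lemma}\label{Lapriori}
Every $\zeta\in X_c$ satisfies $|\zeta|\le\gamma^{-1}\|\cA_c\zeta\|_{L^\infty(-\infty,0)}\,w_c$.
\end{lemma}

\begin{proof}
Let $Q=\|\cA_c\zeta\|_{L^\infty(-\infty,0)}$ and $N>Q/\gamma$. For small $\theta>0$, the
function $Z=\varphi(w_c)+\theta$ satisfies $\cA_cZ\ge\gamma$ in $(-\infty,0)$. Mollify $\zeta$
at scale $\eta$ to get $\zeta_\eta$. Since $\zeta$ and $f'(w_c)$ are uniformly continuous,
$\cA_c\zeta_\eta\le Q+o(1)$ on $(-\infty,-\eta)$ as $\eta\to0$. For small $\eta$ we also have
$\zeta_\eta<NZ$ on $[-\eta,\infty)$ and near $-\infty$.

If $N_*:=\sup\zeta_\eta/Z>N$, then $N_*Z-\zeta_\eta\ge0$ vanishes at some point $z_0<-\eta$.
There $0\ge\cA_c(N_*Z-\zeta_\eta)\ge N\gamma-Q-o(1)$, which is false for small $\eta$. Hence
$\zeta\le NZ$. Now let $\theta\to0$ and $N\to Q/\gamma$, and argue likewise for $-\zeta$.
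\end{proof}

\subsection{Regularity with respect to the speed}

\begin{proposition}\label{Preg}
{\rm(i)} If $c\le\tilde c$, then $0\le w_c-w_{\tilde c}\le C(\tilde c-c)$ in $\R$.

{\rm(ii)} If $f\in C^m$ with $m\ge1$, then $F$ is $C^m$ near $c_0$.
\end{proposition}

\begin{proof}
A dilation turns a change of speed into a bounded perturbation of the equation. Put
$k=(\tilde c/c)^{1/(\alpha-1)}$ and $W_k(z)=w_{\tilde c}(z/k)$. Then
\begin{equation}\label{Wk}
\cL W_k-cW_k'=k^{-\alpha}f(W_k),\qquad
F(\tilde c)=k^{\alpha-1}\nu\int_{-\infty}^0W_k(z)|z|^{-\alpha}\dd z .
\end{equation}
Let $\zeta(k)=W_k-w_c\in X_c$. By (D), $\|\zeta(k)\|_\infty\to0$ as $k\to1$, uniformly in $c$.

(i) By \eqref{Wk}, $\cA_c\zeta(k)=(k^{-\alpha}-1)f(W_k)+o(\|\zeta(k)\|_\infty)$. Lemma
\ref{Lapriori} therefore gives $|\zeta(k)|\le C|k-1|$ for $k$ near $1$. If $k\ge1$,
monotonicity in $z$ yields
\[
w_{\tilde c}(z)=W_k(kz)\ge W_k(z)\ge w_c(z)-C(k-1).
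\]
This proves (i) for $\tilde c$ near $c$, and so in general.

(ii) Take $c=c_0$, $w=w_{c_0}$, $X=X_{c_0}$, and extend $f$ to a function in $C^m(\R)$. The map
\[
\cG(k,\zeta)=\cL\zeta-c_0\zeta'+f(w)-k^{-\alpha}f(w+\zeta)
\]
is $C^m$ from $(0,\infty)\times X$ to $L^\infty(-\infty,0)$, and $\cG(k,\zeta(k))=0$. By (D)
and \eqref{Wk}, $\zeta(k)$ is continuous in $X$. Let $B(k)=\partial_\zeta\cG(k,\zeta(k))$. Since
$B(1)=\cA_{c_0}$, Lemma \ref{Lapriori} shows that
$\|\cdot\|_X\le C\|B(k)\,\cdot\|_\infty$ for $k$ near $1$.

The difference quotients $\zeta_\delta=[\zeta(k+\delta)-\zeta(k)]/\delta$ satisfy
\[
B(k)\zeta_\delta=-\partial_k\cG(k,\zeta(k))+o(1+\|\zeta_\delta\|_X)\quad\text{as }\delta\to0 .
\]
So they are bounded, and then Cauchy, in $X$. Thus $\partial_k\zeta$ exists and solves
$B\,\partial_k\zeta=-\partial_k\cG$, and it is continuous because $B$ is bounded below. If
$\zeta\in C^j$ with $1\le j<m$, then $B$ and the right side of this equation are $C^j$. Taking
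difference quotients $j$ times in the same way gives $\partial_k\zeta\in C^j$. Hence
$\zeta\in C^m$.

Finally, $\zeta\mapsto\int\zeta|z|^{-\alpha}\dd z$ is a bounded functional on $X$, by Lemma
\ref{Lapriori} and (D). The conclusion follows from \eqref{Wk}.
\end{proof}

Since $F'\le0$, the implicit function theorem applied to \eqref{Cdef} gives
\begin{equation}\label{Gam}
\cC(y)=\Gamma(y^{1-\alpha}),\qquad \Gamma(0)=c_0,\qquad
\Gamma'(0)=-\frac{\nu}{(\alpha-1)(1-F'(c_0))},
\end{equation}
where $\Gamma$ is $C^m$ near $0$ if $f\in C^m$. Moreover $0<\cC'(y)\le\nu y^{-\alpha}$ for large
$y$.

\section{Position and profile of the fronts for $s\in(\frac12,1)$}

Now $v$ is bounded, so Lemma \ref{Lbulk} gives
\begin{equation}\label{bulk2}
|u-1|\le C\rho^{-\alpha}\quad\text{in }\{\rho>0,\ t\ge t_*\}.
\end{equation}
Hence for large $t$ the speeds $h'$ and $-g'$ lie between two positive constants, and $h$,
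$-g$, $\ell$ are comparable to $t$. After enlarging $t_*$, define for $t\ge t_*$
\[
c(t)=\cC(\ell(t)),\qquad P(t)=\int_{t_*}^tc(\tau)\dd\tau,\qquad \xi(t)=h(t)-P(t).
\]
Then $c(t)\to c_0$ and $0\le c'(t)\le Ct^{-\alpha}$. By \eqref{Cdef} and \eqref{tail},
\begin{equation}\label{trunc}
\nu\int_0^{\ell(t)}w_{c(t)}(-z)\,z^{-\alpha}\dd z=c(t)+O(t^{-\alpha}).
\end{equation}
The point of this choice of $c(t)$ is that all errors are $O(t^{-\alpha})$, hence integrable.

\subsection{Upper and lower solutions}
Given $C^1$ functions $q>0$ and $Y_\pm$ of $t$, define
\[
U_\pm(t,x)=\big[w_{c(t)}\pm q(t)\,\varphi(w_{c(t)})\big]\big(x-Y_\pm(t)\big).
\]

\begin{lemma}\label{Lbar}
There is $\eps_0\in(0,1)$ with the following property. If $q\le\eps_0$, $|q'|\le\gamma q/2$
and $\pm(Y_\pm'-c)\ge0$, then for $x<Y_\pm(t)$,
\[
\pm\big[\partial_tU_\pm+\cL U_\pm-f(U_\pm)\big]\ge\gamma q-Ct^{-\alpha},
\]
where $\partial_t$ stands for either left Dini derivative.
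\end{lemma}

\begin{proof}
The profile $\Phi=w_c\pm q\varphi(w_c)$ is non-increasing. Since $f\in C^1$,
\[
\pm\big[\cL\Phi-c\Phi'-f(\Phi)\big]=q\,\cA_c\varphi(w_c)+o(q)\ge\tfrac32\gamma q
\]
if $\eps_0$ is small, by Lemma \ref{Lstrict}. By Proposition \ref{Preg}(i),
$|\partial_tU_\pm+Y_\pm'\Phi'|\le|q'|+Cc'(t)$. The remaining term $\mp(Y_\pm'-c)\Phi'$ is
nonnegative.
\end{proof}

\begin{lemma}\label{Ltrap}
There are $C_1,C_2>0$ with the following property. Let $0<\eps\le\eps_0/2$, let $t_1$ be large,
and let
\[
q(t)=\eps e^{-\gamma(t-t_1)/2}+C_1t^{-\alpha},\qquad Y_\pm'=c\pm C_2q .
\]
Then each of the two statements
\begin{itemize}
\item[(i)] $h(t)<Y_+(t)$ and $u(t,\cdot)\le U_+(t,\cdot)$ in $\R$,
\item[(ii)] $h(t)>Y_-(t)$ and $u(t,\cdot)\ge U_-(t,\cdot)$ in $[0,\infty)$,
\end{itemize}
holds for all $t\ge t_1$ if it holds at $t=t_1$.
\end{lemma}

\begin{proof}
We choose $C_1$ large and then $C_2$ large. Lemma \ref{Lbar} applies, and its right side is at
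least $\gamma q/2$.

(i) As long as $h\le Y_+$, the maximum principle gives $u\le U_+$. At a first time with
$h=Y_+$ we would have $h'\ge Y_+'$. But at that time \eqref{flux} and \eqref{trunc} give
\[
h'\le c+Ct^{-\alpha}+F(c)\,q<c+C_2q=Y_+' .
\]

(ii) Let $D=u-U_-$. We have $U_-\le1-q/2$, while $u\ge1-Ct^{-\alpha}$ on $[g(t)/2,0]$ by
\eqref{bulk2}. So $D\ge0$ on $[g(t)/2,0]$, and $D\ge-1$ everywhere. Consider a time interval on
which $Y_-\le h$. At a negative minimum of $e^{-Mt}D$ over $x\ge0$ we have $x<Y_-$ and
\[
\cL D(t,x)\le\int_{-\infty}^{g(t)/2}J(x-y)\dd y\le Ct^{-\alpha}\le\gamma q/2 .
\]
The margin in Lemma \ref{Lbar} absorbs this term, so the maximum principle argument gives
$u\ge U_-$ for $x\ge0$.

On $[g,0]$ we have $u\ge U_--(1-u)_+$, and $\int_g^0(1-u)_+\dd x\le C$ by \eqref{bulk2}. At a
first time with $h=Y_-$, \eqref{flux} and \eqref{trunc} then give
\[
h'\ge c-Ct^{-\alpha}-F(c)\,q-Ch^{-\alpha}>c-C_2q=Y_-' ,
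\]
which is impossible.
\end{proof}

\subsection{Convergence of the shift}

\begin{proposition}\label{Pconv}
The function $\xi(t)$ has a finite limit, and
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-w_{c_0}(x-h(t))|=0 .
\]
\end{proposition}

\begin{proof}
Write $w=w_{c_0}$. In Lemma \ref{Ltrap} we have
\begin{equation}\label{intq}
C_2\int_{t_1}^\infty q\dd t\le C(\eps+t_1^{1-\alpha}).
\end{equation}

{\bf Step 1:} The function $\xi$ is bounded.

Take $\eps=\eps_0/2$ and $t_1$ large. By \eqref{upper}, statement (i) of Lemma \ref{Ltrap} holds
at $t_1$ if $Y_+(t_1)$ is large. By \eqref{bulk2} and $U_-\le1-\eps/2$, statement (ii) holds at
$t_1$ if $h(t_1)-Y_-(t_1)$ is large. So $Y_-<h<Y_+$ for $t\ge t_1$, and \eqref{intq} gives the
claim. Put $\xi^*=\limsup_{t\to\infty}\xi(t)$.

\smallskip
{\bf Step 2:} We prove that
\begin{equation}\label{above}
\limsup_{t\to\infty}\ \sup_{x\in\R}\big[u(t,x)-w(x-P(t)-\xi^*)\big]\le0 .
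\end{equation}

Let $q\equiv\eps\le\eps_0$ and $Y_+=P+\xi^*+2\eps$. For $t\ge t_1$, with $t_1$ large, we have
$Y_+\ge h+\eps$, and the right side in Lemma \ref{Lbar} is at least $\gamma\eps/2$. Let
$N(t)=1+N_0e^{-\gamma\eps(t-t_1)/4}$. By \eqref{kpp} and $U_+\le2$,
\[
\partial_t(NU_+)+\cL(NU_+)-f(NU_+)\ge2N'+N\gamma\eps/2\ge0\quad\text{for }x<Y_+ .
\]
Since $U_+\ge w_{2c_0}(-\eps)>0$ on $[g,h]$, we can choose $N_0$ so that $u\le NU_+$ at time
$t_1$. The maximum principle gives $u\le NU_+$ for $t\ge t_1$. Letting $t\to\infty$ and then
$\eps\to0$, we get \eqref{above}.

\smallskip
{\bf Step 3:} The profile converges along a sequence.

As $\xi$ is bounded and $C^1$, there are $t_j\to\infty$ with $\xi(t_j)\to\xi^*$ and
$\xi'(t_j)\to0$. Let $u_j(z)=u(t_j,h(t_j)+z)$. Then
\[
\nu\int_{-\infty}^0(u_j-w)|z|^{-\alpha}\dd z=h'(t_j)-c_0\to0 .
\]
By \eqref{above}, $(u_j-w)_+\to0$ uniformly, and by \eqref{upper},
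$u_j\le C\min\{1,|z|^s\}$. Dominated convergence for the positive part, together with the last
display, shows that $u_j\to w$ in $L^1(|z|^{-\alpha}\dd z)$.

Since $h'$ is bounded, (C) shows that the $u_j$ are locally equicontinuous in $(-\infty,0)$. So
the convergence is locally uniform there. Using \eqref{upper} near $z=0$ and \eqref{bulk2} for
large $|z|$, we obtain $\sup_{z\ge-h(t_j)}|u_j-w|\to0$.

\smallskip
{\bf Step 4:} We restart the lower solution.

Fix a small $\eps$, and take $t_1=t_j$ and $Y_-(t_j)=h(t_j)-\eps$ in Lemma \ref{Ltrap}. Let
$z=x-h(t_j)$ with $x\ge0$. If $z\ge-\eps$, then $U_-(t_j,x)=0$. If $z<-\eps$ and $j$ is large,
Step 3 gives
\[
U_-(t_j,x)\le w_{c(t_j)}(z)-\eps\varphi\big(w_{c(t_j)}(-\eps)\big)\le u_j(z).
\]
So statement (ii) holds for $t\ge t_j$. By \eqref{intq}, $Y_--P\ge\xi^*-C\eps$ for $t\ge t_j$ if
$j$ is large. Hence $\liminf\xi\ge\xi^*-C\eps$, and
\[
u(t,x)\ge w(x-P(t)-\xi^*+C\eps)-o(1)\quad\text{uniformly for }x\ge0 .
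\]
Letting $\eps\to0$ and recalling \eqref{above}, we complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}, and of Theorem \ref{T1} for $s>1/2$}
Proposition \ref{Pconv} and its reflection give the convergence of the profile. They also show
that $h-P$ and $-g-P$ converge. So $(g+h)/2$ has a limit $x_*$, and $\ell/2=Y+o(1)$, where $Y$
equals $P$ plus a constant. Since $\cC'(y)=O(y^{-\alpha})$,
\[
\frac{\mathrm d}{\mathrm dt}H^{-1}(Y(t))=\frac{\cC(\ell(t))}{\cC(2Y(t))}=1+O(t^{-\alpha}).
\]
Therefore $H^{-1}(Y(t))-t$ has a limit $\tau_*$. As $H'\to c_0$, this proves \eqref{phase} and
Theorem \ref{T2}(a).

By \eqref{Gam}, $H'=c_0+(\Gamma'(0)+o(1))(2c_0t)^{1-\alpha}$. Integration gives Theorem
\ref{T1}(iii).

Finally let $\beta=\alpha-1$, and suppose that $f\in C^m$ with $m\beta>1$. Expand $1/\Gamma$ by
Taylor's formula in $\mathrm dt/\mathrm dH=1/\Gamma((2H)^{-\beta})$. The remainder and all terms
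with $j\beta>1$ are integrable in $H$. Hence
\[
H=c_0t+\sum_{1\le j<1/\beta}b_jH^{1-j\beta}+B\ln H+b_0+o(1),
\]
with $B=0$ unless $1/\beta$ is an integer. Start from $H=c_0t+O(t^{1-\beta})$ and substitute
repeatedly into the right side. Each substitution gains a factor $t^{-\beta}$ in the error,
until the error is $o(1)$. This proves Theorem \ref{T2}(b). \qed

\section{Position and profile of the fronts for $s\in(0,\frac12]$}

In this section $\alpha\le1$, the functions $V,\lambda,T$ are those of \eqref{VT}, and
\[
n=\ln V,\qquad \omega=V^{-\alpha/2}.
\]
Note that $T\asymp n=O(\ln t)$ and $\lambda\asymp(VT)^{-\alpha}$. Also
\begin{equation}\label{Tprime}
tT'(t)=-\frac{t\lambda'(t)}{f(\lambda(t))}\to\frac{1-\alpha}a\quad\text{as }t\to\infty .
\end{equation}

\subsection{A first estimate of the speed}

\begin{lemma}\label{Lrough}
As $t\to\infty$,
\begin{gather}
h',\ -g'=V\big(1+O(V^{-\alpha}n^2)\big),\qquad
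\ell=2\alpha tV\big(1+O(V^{-\alpha}n^2)\big),\label{rough}\\
\int_{Vn^2}^{\ell}|u(t,h-z)-1|\,z^{-\alpha}\dd z=O(V^{1-\alpha}n^{-2\alpha}).\label{far}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be comparable to $v\ln^2v$, so that $Z=o(\ell)$. We use Lemma \ref{Lbulk} for
$Z\le z\le\ell-Z$, and the boundedness of $u$ for $z>\ell-Z$. This gives
\begin{equation}\label{far0}
\int_Z^\ell|u(t,h-z)-1|\,z^{-\alpha}\dd z\le CZ^{-\alpha}v+CZ\ell^{-\alpha}
\le Cv^{1-\alpha}(\ln v)^{-2\alpha},
\end{equation}
because $v/\ell$ is bounded by a negative power of $v$. By \eqref{upper}, the part $z\le Z$ of
\eqref{flux} is $O(1+\int_1^Zz^{-\alpha}\dd z)$. Hence
\[
h',\ -g'=v+O(v^{1-\alpha}\ln^2v).
\]

If $\alpha<1$, it follows that $((\ell/2)^\alpha)'=K+O(v^{-\alpha}\ln^2v)$. So $v\sim V$, and then
$(\ell/2)^\alpha=Kt+O(t^\alpha\ln^2t)$. Since $V^{-\alpha}\asymp t^{\alpha-1}$, we get
\eqref{rough}.

If $\alpha=1$, then $\ell'\sim2\mu\ln\ell$, so $\ell\sim2\mu t\ln t$ and $v=V+O(n)$. Thus
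$h',-g'=V+O(n^2)$, and integration gives \eqref{rough}.

In both cases \eqref{far} is \eqref{far0} with $Z=Vn^2$.
\end{proof}

\subsection{The transition layer}
We begin with an ODE estimate in which $V$ is simply a large parameter.

\begin{lemma}\label{Lode}
Let $V\to\infty$, and let $\eta>0$ satisfy $\ln(\eta V^\alpha)=O(\ln n)$. Suppose that
\[
p'=f(p)+\beta p+S(\sigma)\ \text{ on }[0,3n^2],\qquad 0\le p(0)=o(\eta).
\]
Here $\beta$ is a constant, $S\ge0$ is piecewise constant, $|\beta|+S\le\eta n^C$, and
$S=(1+o(1))a\eta$ on $[0,\sqrt n]$. Then, uniformly on $[0,3n^2]$,
\[
(1-\omega)\,\Theta\big(\sigma+\Theta^{-1}(\eta)-o(1)\big)\le p(\sigma)+\eta
\le(1+3\omega)\,\Theta\big(\sigma+\Theta^{-1}(\eta)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Clearly $0\le p\le2$. The function $y=p+\eta$ solves $y'=f(y)+E$, where
\[
E=S+\beta p+f(p)-f(p+\eta),\qquad |E|\le\eta n^{C'} .
\]
While $y<1$ we have $(\Theta^{-1}(y))'=1+E/f(y)$. Also
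$\Theta^{-1}(y(0))=\Theta^{-1}(\eta)+o(1)$.

On $[0,\sqrt n]$ we have $y\le2\eta e^{2a\sqrt n}\le\omega$. So $E=o(\eta)$ there, and
$y'\ge ay/2$. It follows that $y\ge\eta e^{a\sigma/2}$ and
$\int_0^{\sqrt n}|E|/f(y)\dd\sigma=o(1)$.

Let $y_1=\eta e^{a\sqrt n/2}\le\omega$. For $y\in[y_1,1-\omega]$, \eqref{kpp} gives
$f(y)\ge\gamma_0y_1/2$, and hence $|E|/f(y)=o(n^{-2})$. Therefore $y$ increases and
\[
\Theta^{-1}(y(\sigma))=\sigma+\Theta^{-1}(\eta)+o(1)
\]
until $y$ reaches $1-\omega$. After that it stays in $[1-\omega,1+\omega]$, since
$|E|=o(\omega)$. As $\Theta$ is increasing and less than $1$, both inequalities follow.
\end{proof}

\begin{proposition}\label{Player}
There is $\eps(t)\to0$ such that, for large $t$ and $\sigma=\rho(t,x)/V\in[0,n^2]$,
\begin{equation}\label{layer}
(1-\omega)\,\Theta(\sigma-T-\eps(t))\le u(t,x)+\lambda
\le(1+3\omega)\,\Theta(\sigma-T+\eps(t)).
\end{equation}
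\end{proposition}

\begin{proof}
It is enough to treat the right front. We freeze $V,n,\omega,\lambda,T$ at a large time $\bar t$.
All times below lie within $10n^2$ of $\bar t$, and all estimates are uniform over them. By
\eqref{rough}, $h'=V(1+o(n^{-2}))$ at these times, and so
\begin{equation}\label{entry}
h(t)-h(t_0)=V\,(t-t_0+o(1)).
\end{equation}

{\bf Step 1:} We bound $u$ in terms of the population arriving from afar.

Let $x_0=h(t_0)$, $r=Vn^{-3}$, $R=V/n$ and $I=(x_0-R,x_0+R)$. Put
$Q=[t_0-1,t_0+\sqrt n+1]\times I$. The interval $I$ lies outside the population range at time
$t_0-2/n$ and inside it at time $t_0+2/n$. Moreover $S_{2R}\le S_r\le Cr^{-\alpha}$ everywhere,
and the function $\psi$ of Lemma \ref{Lup} is at least $e^{n^2}/2$ outside $I$.

Let $\eta$ be as in Lemma \ref{Lode}, and suppose that $S_r\le(1+o(1))a\eta$ on $Q$. Apply
Lemma \ref{Lup} from the time $t_0-2/n$. Take $p$ as in Lemma \ref{Lode}, with initial value
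$Ce^{-n^2}$, with $\beta=\Lambda r^{-\alpha}$, and with $S=Cr^{-\alpha}$ after the first $\sqrt n$
units of time. We obtain, for $0\le\sigma\le2n^2$,
\begin{equation}\label{condup}
u(t_0+\sigma,x_0)+\eta\le(1+3\omega)\,\Theta\big(\sigma+\Theta^{-1}(\eta)+o(1)\big).
\end{equation}

Suppose instead that $S_{2R}\ge(1-o(1))a\eta$ on $Q$. Apply Lemma \ref{Llow} from the time
$t_0+2/n$, with initial value $0$, with $\beta=-\Lambda R^{-\alpha}$, and with $S=0$ after the
first $\sqrt n$ units of time. This gives
\begin{equation}\label{condlow}
u(t_0+\sigma,x_0)+\eta\ge(1-\omega)\,\Theta\big(\sigma+\Theta^{-1}(\eta)-o(1)\big)
\end{equation}
for $2/n\le\sigma\le2n^2$. For $0\le\sigma<2/n$ it follows from $u\ge0$.

\smallskip
{\bf Step 2:} We locate the layer to leading order.

Inequality \eqref{condup} always holds with $\eta=Cr^{-\alpha}$. By Lemma \ref{Lbulk}, $u\ge1/2$
on $[x_0-3Vn^2,x_0-2Vn^2]$ at the times occurring in $Q$. So \eqref{condlow} holds with
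$\eta=C^{-1}(Vn^2)^{-\alpha}$. In both cases $\Theta^{-1}(\eta)=-(1+o(1))\alpha n/a$.

Put $Z_0=\alpha Vn/a$ and fix a small $\eps>0$. By \eqref{entry}, Lemma \ref{Lbulk} and
\eqref{upper}, there is $\delta=\delta(\eps)>0$ such that, for $|t-\bar t|\le4n^2$,
\[
\begin{cases}
u(t,h(t)-z)\le V^{-\delta}&\text{if }z\le(1-\eps)Z_0,\\
u(t,h(t)-z)=1+o(1)&\text{if }(1+\eps)Z_0\le z\le\ell(t)/2 .
\end{cases}
\]

{\bf Step 3:} We compute the forcing and apply Step 1 again.

Let $|t_0-\bar t|\le2n^2$. On $Q$ we have $|h(t)-x|=O(V\sqrt n)=o(Z_0)$. Step 2 and
\eqref{upper} give, on $Q$,
\begin{align*}
S_r&\le CV^{-\delta}r^{-\alpha}+(1+o(1))\,\frac\kappa\alpha\,\big((1-2\eps)Z_0\big)^{-\alpha},\\
S_{2R}&\ge(1-o(1))\,\frac\kappa\alpha\,
\Big[\big((1+2\eps)Z_0\big)^{-\alpha}-(\ell(t)/3)^{-\alpha}\Big].
\end{align*}
Since $\eps$ is arbitrary and $\frac\kappa\alpha Z_0^{-\alpha}=a\lambda$, both $S_r$ and $S_{2R}$
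equal $(1+o(1))a\lambda$ on $Q$. So \eqref{condup} and \eqref{condlow} hold with $\eta=\lambda$.
In view of \eqref{entry}, this is \eqref{layer} at $t=\bar t$.
\end{proof}

Theorem \ref{T3}(a) follows from Proposition \ref{Player} where $0\le\rho\le Vn^2$, and from
Lemma \ref{Lbulk} where $\rho\ge Vn^2$. Where $\rho<0$, both functions are at most $\lambda$.

\subsection{The speed of the fronts}

\begin{proposition}\label{Plaw}
As $t\to\infty$,
\begin{equation}\label{law}
h',\ -g'=\nu\int_{VT}^{\ell}z^{-\alpha}\dd z+o(V^{1-\alpha}T^{-\alpha}).
\end{equation}
\end{proposition}

\begin{proof}
We split \eqref{flux} at $z=VT/2$ and at $z=Vn^2$. For $z\le VT/2$, \eqref{upper} and
\eqref{layer} give $u\le\min\{Cz^s,V^{-\delta}\}$ with some $\delta>0$. This part contributes
$O(V^{1-\alpha-\delta}n)$, also when $\alpha=1$. For $z\ge Vn^2$, \eqref{far} lets us replace $u$
by $1$.

In the middle part put $z=V\sigma$. By \eqref{layer}, $u$ lies between the two functions
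$\Theta(\sigma-T\pm\eps(t))\pm C\omega$. The terms $C\omega$ contribute
$O(V^{1-\alpha}\omega n^2)$. By dominated convergence and the normalization of $\Theta$,
\[
\int_{T/2}^{n^2}\big[\Theta(\sigma-T\pm\eps(t))-\mathbf 1_{\{\sigma>T\}}\big]
\Big(\frac T\sigma\Big)^\alpha\dd\sigma\to\int_\R\big[\Theta-\mathbf 1_{(0,\infty)}\big]=0 .
\]
Adding the three parts gives \eqref{law}.
\end{proof}

We now fix, once and for all, an even spreading solution $(\tilde u,-H,H)$. This defines $H$.
Such a solution exists by (A) whenever some solution spreads: take an even initial datum above
that of a spreading solution, on a larger interval.

\begin{proof}[Proof of Theorem \ref{T3}{\rm(b)}]
Apply \eqref{law} to this solution, for which $\ell=2H$. The error in \eqref{law} amounts to
replacing $T$ by $T+o(1)$. By \eqref{rough}, $VT/\ell=(T+o(1))/(2\alpha t)$.

If $\alpha<1$, we obtain
\[
(H^\alpha)'=K-K(2\alpha t)^{\alpha-1}(T+o(1))^{1-\alpha}.
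\]
Put $T_0=(1-\alpha)/(\alpha a)$. By \eqref{Tprime}, the derivative of
$\alpha^{-1}t^\alpha(T-T_0)^{1-\alpha}$ is $t^{\alpha-1}(T+o(1))^{1-\alpha}$. Hence
\[
H^\alpha=Kt\bigg[1-\frac1\alpha\Big(\frac{T-T_0+o(1)}{2\alpha t}\Big)^{1-\alpha}\bigg].
\]
Raising this to the power $1/\alpha$ gives the first formula.

If $\alpha=1$, we obtain $H'=\mu\ln(2t/T)+o(1/T)$. By \eqref{Tprime}, the derivative of
$t\ln(2t/(eT))$ is $\ln(2t/T)+o(1/T)$. Integration gives the second formula.
\end{proof}

Parts (i) and (ii) of Theorem \ref{T1} follow, because $T\sim\frac{1-\alpha}a\ln t$ if $\alpha<1$
and $T\sim\frac1a\ln\ln t$ if $\alpha=1$.

\subsection{Convergence of the time shift}
It remains to prove \eqref{phase} with $x_*=0$. Fix $\eps\in(0,1)$ and a large $t_0$. Define
$\tilde t_0$ by $2H(\tilde t_0)=\ell(t_0)$, and put
\[
x_0=\tfrac12\big(g(t_0)+h(t_0)\big),\qquad \ell_0=\ell(t_0),\qquad t^\sharp=\tfrac6b\ln\ell_0 .
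\]
We freeze $V,n,\omega,\lambda,T$ at $t_0$. Below, $o(\cdot)$ refers to $t_0\to\infty$. Let
\[
\hat u(t,x)=\tilde u(\tilde t_0+t+\eps,x-x_0),\qquad D(t,x)=\hat u(t,x)-u(t_0+t,x).
\]

{\bf Step 1:} The two solutions are ordered near the fronts for $0\le t\le t^\sharp$.

By \eqref{rough}, $\tilde t_0/t_0=1+o(n^{-2})$, and $t^\sharp=O(\ln t_0)$. Consider times within
$t^\sharp+1$ of $t_0$ or of $\tilde t_0$. At these times the functions in \eqref{VT} equal
$V(1+o(n^{-2}))$, $\lambda(1+o(1))$ and $T+o(1)$. The lengths of the respective ranges equal
$\ell_0+O(Vt^\sharp)$, and $t^\sharp\ell_0^{-\alpha}=o(\lambda)$. So by \eqref{law} all four
fronts move outwards with speed
\[
\nu\int_{VT}^{\ell_0}z^{-\alpha}\dd z+o(V\lambda)\sim V .
\]
We have $\lambda t^\sharp\to0$, also when $\alpha=1$. Therefore, for $0\le t\le t^\sharp$, the
range of $\hat u(t,\cdot)$ exceeds that of $u(t_0+t,\cdot)$ by $(\eps+o(1))V$ on each side.

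Put $\theta=\rho(t_0+t,x)/V-T$, and fix $\theta_0>0$ with $\Theta(\theta_0)>1-\delta_0$. For
$-T\le\theta\le\theta_0$, Proposition \ref{Player} applied to both solutions gives
\[
D\ge(1-2\omega)\,\Theta(\theta+\tfrac\eps2)-(1+4\omega)\,\Theta(\theta+\tfrac\eps4)-o(\lambda)
\ge C_\eps^{-1}\,\Theta(\theta).
\]
Here we used that $\Theta(\theta)\ge\lambda$, and that $\Theta'/\Theta$ has a positive lower bound
on $(-\infty,\theta_0+1]$. For $\theta<-T$ we have $u=0$. Thus $D\ge0$ wherever
$\theta\le\theta_0$. Moreover $D\ge\delta_\eps>0$ on $\{-1\le\theta\le0\}$, a set of measure
$2V\ge1$ at each time, with $\delta_\eps$ independent of $t_0$.

Where $\theta>\theta_0$, both solutions take values in $[1-\delta_0,1+\delta_0]$, by Proposition
\ref{Player} and Lemma \ref{Lbulk}.

\smallskip
{\bf Step 2:} They become ordered everywhere.

Let $\gamma_1=\delta_\eps\kappa(2\ell_0)^{-1-\alpha}$, and let $q$ solve
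\[
q'=-\tfrac b2q+\gamma_1,\qquad q(0)=-1 .
\]
Then $q$ vanishes at $t_1=\frac2b\ln\big(1+\frac b{2\gamma_1}\big)$, and $t_1\le t^\sharp$ if $t_0$
is large. By Step 1, $D(0,\cdot)\ge q(0)$.

Suppose that $D-q$ has a negative minimum over $[0,t_1]\times\R$. At the minimum point we have
$t>0$ and $D<q\le0$, so $\theta>\theta_0$. There
\[
-\cL D\ge\gamma_1,\qquad f(\hat u)-f(u)\ge-\tfrac b2D>-\tfrac b2q .
\]
The first inequality uses the set $\{-1\le\theta\le0\}$, which lies within distance $2\ell_0$.
Hence $D_t>q'$ at the minimum point, which is impossible. We conclude that $D(t_1,\cdot)\ge0$.

\smallskip
{\bf Step 3:} We complete the proof.

Let $\tau_0=\tilde t_0-t_0$. By Step 2 and (A), for $t\ge t_0+t^\sharp$,
\[
h(t)-x_0,\ \ x_0-g(t)\ \le\ H(t+\tau_0+\eps).
\]
Steps 1 and 2 also apply with $-\eps$ in place of $\eps$ and the roles of the two solutions
exchanged. This gives the lower bound $H(t+\tau_0-\eps)$ for the same two quantities.

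Now $x_0$ is fixed and $H'(t)\to\infty$. So for all large $t$, both $H^{-1}(h(t))-t$ and
$H^{-1}(-g(t))-t$ lie in $[\tau_0-2\eps,\tau_0+2\eps]$. Since $\eps$ is arbitrary, they converge
to a common finite limit $\tau_*$. This proves \eqref{phase} with $x_*=0$, and completes the
proofs of Theorems \ref{T1} and \ref{T3}. \qed

\begin{thebibliography}{99}

\bibitem{CR} X.~Cabr\'e, J.-M.~Roquejoffre, The influence of fractional diffusion in Fisher-KPP
equations, Comm. Math. Phys. \textbf{320} (2013), 679--722.

\bibitem{CDLL} J.-F.~Cao, Y.~Du, F.~Li, W.-T.~Li, The dynamics of a Fisher-KPP nonlocal diffusion
model with free boundaries, J. Funct. Anal. \textbf{277} (2019), 2772--2814.

\bibitem{CDN1} H.~Chen, Y.~Du, W.~Ni, The fractional Fisher-KPP equation with free boundaries,
preprint, 2026, arXiv:2609.34504.

\bibitem{CDN2} H.~Chen, Y.~Du, W.~Ni, Precise propagation rates of the fractional Fisher-KPP
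equation with free boundaries, preprint, 2026, arXiv:2610.12838.

\bibitem{CC} A.~C\'ordoba, D.~C\'ordoba, A maximum principle applied to quasi-geostrophic
equations, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{DLZ} Y.~Du, F.~Li, M.~Zhou, Semi-wave and spreading speed of the nonlocal Fisher-KPP
equation with free boundaries, J. Math. Pures Appl. \textbf{154} (2021), 30--66.

\bibitem{DMZ} Y.~Du, H.~Matsuzawa, M.~Zhou, Sharp estimate of the spreading speed determined by
nonlinear free boundary problems, SIAM J. Math. Anal. \textbf{46} (2014), 375--396.

\bibitem{DN24} Y.~Du, W.~Ni, Exact rate of accelerated propagation in the Fisher-KPP equation with
nonlocal diffusion and free boundaries, Math. Ann. \textbf{389} (2024).

\bibitem{DN25} Y.~Du, W.~Ni, Rate of propagation for the Fisher-KPP equation with nonlocal
diffusion and free boundaries, J. Eur. Math. Soc. \textbf{27} (2025), 1267--1319.

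\bibitem{FR} X.~Fern\'andez-Real, X.~Ros-Oton, Regularity theory for general stable operators:
parabolic equations, J. Funct. Anal. \textbf{272} (2017), 4165--4221.

\bibitem{FM} P.~C.~Fife, J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations
to travelling front solutions, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{RT} J.-M.~Roquejoffre, A.~Tarfulea, Gradient estimates and symmetrization for Fisher-KPP
front propagation with fractional diffusion, J. Math. Pures Appl. \textbf{108} (2017),
arXiv:1502.06304.

\end{thebibliography}
\end{document}
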